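# Sampling Bandlimited Fields on Lines and Flats in Arbitrary Directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bandlimited field on $\mathbb R^d$ is to be recovered stably from measurements along straight lines, using as little line length per unit volume as possible. The optimum has been known for parallel lines and, in the plane, for finite unions of equispaced families. We determine it over all configurations of lines, in every dimension and for every convex body as spectrum. In the plane, parallel lines are optimal. In dimension three and higher they are never optimal, and the optimum is the value of a covering problem for projections of the spectrum. For the unit ball in $\mathbb R^3$ the minimal path density is $2\pi/3$, whereas parallel lines need $\pi$.

The same formula holds for flats of any dimension $\kappa<d/2$, and parallel flats are suboptimal in every codimension greater than one. For hyperplanes we extend the sampling criterion of Unnikrishnan and Vetterli from at most $d$ equispaced families to all separated arrangements, and their optimality theorem to all arrangements.

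## I. Introduction

### A. Problem description

A moving sensor can sample as finely as it likes along its path, so its cost is the distance it travels. Unnikrishnan and Vetterli [1] therefore asked for trajectories of least *path density*, that is, length per unit volume, from which a bandlimited field can be reconstructed. They posed the same question for $\kappa$-dimensional manifolds, with *manifold density* as the cost.

Over arbitrary curves the infimum is zero, even if reconstruction must be stable [2]. We keep stability and require only that the manifolds be flats, meaning affine subspaces. Their positions and directions are arbitrary.

### B. Main results

For lines in $\mathbb R^d$ with $d\ge3$, and for flats of codimension at least two, we prove the following.

- Stable sampling forces a family of inequalities between the distribution of directions and the projections of the spectrum (Theorem 2.4).
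- When $2\kappa<d$ there is no other obstruction: every distribution satisfying these inequalities is approached by stable periodic configurations (Theorem 2.5). This gives the exact minimal density (Theorem 3.3).
- For every convex body and every $\kappa\le d-2$, some configuration with two directions is strictly cheaper than all parallel ones (Theorem 3.4).

For lines in $\mathbb R^2$ and hyperplanes in $\mathbb R^d$ we prove the following.

- The criterion of [1, Thms. 2.4, 4.3] extends to all separated arrangements, which may be aperiodic and have infinitely many directions (Theorem 2.2).
- One equispaced family is optimal among all stable arrangements (Theorem 3.2). This extends [1, Thms. 3.2, 4.4].

For $d/2\le\kappa\le d-2$ we obtain bounds on the minimal density but not its value.

### C. Related work

The criterion in [1] covers at most $d$ equispaced families of hyperplanes with independent normals. For lines in higher dimensions, [1] optimizes over parallel lines with a lattice cross-section. Gröchenig, Romero, Unnikrishnan and Vetterli [2] showed that, for a symmetric convex spectrum, the infimum over all parallel lines is the volume of the smallest central hyperplane section. To our knowledge this was the lowest density available for straight lines.

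Rashkovskii, Ulanovskii and Zlotnikov [3] characterized sampling on non-uniform parallel lines and on other families of planar curves, and gave some higher-dimensional results. Spirals are treated in [4]. Jaye, Mitkovski and Vempati [5], [6] found a density above which every regular hypersurface is a sampling set, which is a different extremal problem from ours. Kunis [7] bounds the length of quadrature curves on the torus up to dimensional constants. Entire functions whose zero sets are unions of hyperplanes have their own literature; see [8].

Our proofs borrow several ideas. Theorem 2.4 is a version of Landau's theorem [9], proved by the comparison method of [10], [11]. Theorem 2.5 was suggested by the theorem of Hartshorne and Hirschowitz [12] that generic lines in $\mathbb P^n$, $n\ge3$, impose the expected number of conditions on polynomials. Its rank argument is a degeneration of the kind used by Draisma [13]; here the degeneration is selected by a transportation problem. We also use tangent measures [14], the zonoid of a hyperplane process [15], Beurling's weak limits and the passage from $L^\infty$ to $L^2$ sampling (see [16]), and an estimate of Ronkin that is also used in [5], [6].

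### D. Notations and conventions

We write $\mathbf e(t)=\exp(2\pi\mathsf it)$ and use the Fourier transform $F(\omega)=\int f(x)\mathbf e(-\langle\omega,x\rangle)\,dx$, as in [2]. To convert to the convention of [1], replace $\Omega$ by $\Omega/2\pi$. For compact $\Omega$, let $\mathcal B_\Omega$ and $\mathcal B^\infty_\Omega$ be the spaces of square-integrable and of bounded fields with spectrum in $\Omega$.

Throughout, $1\le\kappa\le d-1$ and $c=d-\kappa$. The closed ball of radius $a$ about $x$ is $B_a(x)$, with $B_a=B_a(0)$, and $v_n$ is the volume of the unit ball of $\mathbb R^n$. The symbol $|\cdot|$ denotes Lebesgue measure in the relevant dimension, or the total mass of a measure. Orthogonal projection onto $E$ is $\pi_E$, and $h_K(y)=\max_{\omega\in K}\langle\omega,y\rangle$. A *convex body* is a compact convex set $\Omega$ with nonempty interior $\Omega^\circ$.

We use the standard inequalities of Plancherel–Pólya and Bernstein:

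$$\sum_{n\in\mathbb Z^d}\sup_{n+[0,1]^d}|f|^2\le C_\Omega\|f\|_2^2\qquad(f\in\mathcal B_\Omega),\tag{1}$$

$$|f(x+\mathsf iy)|\le\|f\|_\infty e^{2\pi h_\Omega(-y)},\qquad\|\nabla f\|_\infty\le C_\Omega\|f\|_\infty\qquad(f\in\mathcal B_\Omega^\infty).\tag{2}$$

### E. Outline

Section II gives conditions for stable sampling, and Section III derives the optimal densities. Section IV treats reconstruction and Section V lists open questions. The longer proofs are in the Appendix.

## II. Sampling on lines and flats

### A. Preliminaries

A *flat set* $P$ is a collection of distinct $\kappa$-flats, only finitely many of which meet any ball. Let $\mathcal V^P(a,x)=\sum_{p\in P}|p\cap B_a(x)|$. The *lower density* of $P$ is

$$\mu^-(P)=\liminf_{a\to\infty}\ \inf_x\frac{\mathcal V^P(a,x)}{v_da^d}.$$

Using $\limsup$ and $\sup$ instead gives the upper density $\mu^+(P)$, which is the metric of [1]. Our lower bounds hold for $\mu^-$ and our constructions have $\mu^-=\mu^+$, so the optimal values are the same for both.

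**Definition 2.1.** $P$ is *stable* for $\Omega$ if its union contains a uniformly discrete set $\Lambda$ such that, for some $A>0$,

$$A\|f\|_2^2\le\sum_{\lambda\in\Lambda}|f(\lambda)|^2\qquad\text{for all }f\in\mathcal B_\Omega.$$

The matching upper bound follows from (1). This is the Nyquist condition of [2], and it implies that of [1].

Let $\mathbb G$ be the compact space of $\kappa$-dimensional subspaces, $\mathbb A$ the locally compact space of $\kappa$-flats, and $E_p\in\mathbb G$ the direction of a flat $p$. The view of $P$ in the *window* $(x,R)$ is the measure

$$m_P^{x,R}=R^{-c}\sum_{p\in P}\delta_{(p-x)/R}\quad\text{on }\mathbb A.$$

A finite positive measure $\nu$ on $\mathbb G$ defines a translation-invariant measure $m_\nu$ on $\mathbb A$ by

$$\int\phi\,dm_\nu=\int_{\mathbb G}\int_{E^\perp}\phi(y+E)\,dy\,d\nu(E).$$

**Definition 2.2.** $\nu$ is a *direction measure* of $P$ if $m_P^{x_n,R_n}\to m_\nu$ vaguely for some windows with $R_n\to\infty$. We say that these windows *realize* $\nu$, and write $\mathcal D(P)$ for the set of direction measures.

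Testing against $p\mapsto|p\cap B_1|$ shows that $|\nu|\le\mu^+(P)$. A diagonal argument shows that $\mathcal D(P)$ is weakly closed. The next lemma, proved in Appendix A, supplies direction measures without any regularity assumption on $P$.

**Lemma 2.1.** *Suppose $a_n\to\infty$ and $\limsup_n\mathcal V^P(a_n,x_n)/(v_da_n^d)\le M<\infty$. After passing to a subsequence, there are a measure $\nu$ with $|\nu|\le M$, a point $y$, radii $0<r_k<1-\|y\|$ and integers $N_k$ such that, for every choice of $n_k\ge N_k$, the windows $(x_{n_k}+a_{n_k}y,\ r_ka_{n_k})$ realize $\nu$.*

*In particular, if $\mu^-(P)<\infty$, then some $\nu\in\mathcal D(P)$ has $|\nu|\le\mu^-(P)$.*

A *uniform set* is a flat set $\{w+\gamma+E:\gamma\in\Gamma\}$, where $\Gamma$ is a lattice in $E^\perp$. Its density is the reciprocal of the covolume of $\Gamma$. Take finitely many uniform sets, no two sharing a flat, with directions $E_i$ and densities $\rho_i$. By convergence of Riemann sums, their union has the single direction measure $\sum\rho_i\delta_{E_i}$ and density $\sum\rho_i$.

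For $\kappa=1$, such a union also satisfies the non-degeneracy condition (C2) of [1]. Each uniform set does so by [1], and finitely many curves in a ball of radius $a$ can be joined at cost $O(a)$.

### B. Lines in $\mathbb R^2$ and hyperplanes in $\mathbb R^d$

Let $\kappa=d-1$, and let $\theta_E$ be a unit normal of $E$. The *zonoid* of $\nu$ is the symmetric compact convex set $Z_\nu$ with

$$h_{Z_\nu}(y)=\frac12\int|\langle y,\theta_E\rangle|\,d\nu(E).$$

Call $P$ *separated* if there is $\delta>0$ such that any two of its hyperplanes that meet a common ball of radius $\delta$ make an angle of at least $\delta$.

**Theorem 2.2.** *Let $\Omega$ be compact and convex, and let $P$ be a flat set of hyperplanes.*

*(a) If $Z_\nu$ has a translate in $\Omega^\circ$ for some $\nu\in\mathcal D(P)$, then $P$ is not stable for $\Omega$.*

*(b) If $P$ is separated and no $Z_\nu$ with $\nu\in\mathcal D(P)$ has a translate in $\Omega$, then $P$ is stable for $\Omega$.*

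The proofs are in Appendices B and C. Part (a) adapts the product of sines in [1], using one slowly varying factor for each hyperplane in a window. As in [1], the criterion does not decide the case where a zonoid fits in $\Omega$ but none fits in $\Omega^\circ$.

**Corollary 2.3.** *Let $P$ be a union of $N$ uniform hyperplane sets with spacings $\Delta_i$ and pairwise non-parallel unit normals $\theta_i$, where $N$ is arbitrary. Put $\mathcal Q=\{\sum_i\pm\theta_i/(2\Delta_i)\}$. Then $P$ is stable if no translate of $\mathcal Q$ lies in $\Omega$, and is not stable if some translate lies in $\Omega^\circ$.*

*Proof.* The set $P$ is separated, and its only zonoid is the convex hull of $\mathcal Q$. ∎

### C. Lines in $\mathbb R^d$ for $d\ge3$, and flats of higher codimension

If a field has spectrum in $S$, its restriction to a flat of direction $E$ has spectrum in $\pi_ES$. Comparing degrees of freedom suggests the following condition.

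**Definition 2.3.** A finite measure $\nu$ on $\mathbb G$ is *admissible* for $\Omega$ if

$$|S|\le\int_{\mathbb G}|\pi_ES|\,d\nu(E)\qquad\text{for every compact }S\subset\Omega.\tag{3}$$

The integrand is upper semicontinuous in $E$, so the integral is defined.

**Theorem 2.4.** *Let $\Omega$ be compact and $\kappa$ arbitrary. If $P$ is stable for $\Omega$, then every $\nu\in\mathcal D(P)$ is admissible for $\Omega$.*

The proof is in Appendix D. Our main construction is the converse.

**Theorem 2.5.** *Let $\Omega$ be a convex body and let $\nu$ be admissible for $\Omega$. Assume that $2\kappa<d$, or that all subspaces in the support of $\nu$ lie in one hyperplane. Then there are finite unions of uniform sets $P_n$, each stable for $\Omega$, whose direction measures converge weakly to $\nu$. If $\nu$ is supported on $N$ directions, each $P_n$ uses at most $N$ directions.*

The proof, in Appendix E, shares out the frequencies among the directions by solving a transportation problem. The hypothesis ensures that no two directions span $\mathbb R^d$. As a result, only a negligible fraction of the frequencies is claimed by two directions at once.

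## III. Optimal sampling trajectories and manifolds

In this section $\Omega$ is a convex body, and we study

$$\mu^*_\kappa(\Omega)=\inf\{\mu^-(P):P\text{ is a set of }\kappa\text{-flats that is stable for }\Omega\}.$$

For $\xi\in E$ let $s_E(\xi)=|\Omega\cap(\xi+E^\perp)|$. Define

$$\sigma_\kappa(\Omega)=\min_{E\in\mathbb G}\ \max_{\xi\in E}s_E(\xi),\qquad\tau_\kappa(\Omega)=\inf\{|\nu|:\nu\text{ is admissible for }\Omega\}.$$

The function $s_E$ is upper semicontinuous, and $s_E^{1/c}$ is concave on $\pi_E\Omega$ by the Brunn–Minkowski inequality. Hence the maximum of $s_E$ equals both its essential supremum and $\sup_{x\in\Omega^\circ}|\Omega\cap(x+E^\perp)|$. The last expression is lower semicontinuous in $E$, so the minimum over $E$ is attained.

We first record the benchmark. For lines and symmetric $\Omega$ it is due to [2].

**Proposition 3.1.** *The infimum of $\mu^-(P)$ over stable sets of parallel $\kappa$-flats is $\sigma_\kappa(\Omega)$.*

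*Proof.* A parallel set of direction $E$ has only direction measures of the form $\rho\delta_E$. If $\rho\ge\max s_E$, this measure is admissible by Fubini's theorem. Conversely, taking $S=\Omega\cap\pi_E^{-1}D$ in (3), for compact $D\subset E$, gives $s_E\le\rho$ almost everywhere. Now apply Lemma 2.1 and Theorems 2.4 and 2.5. ∎

### A. Optimality in codimension one

The number $\sigma_{d-1}(\Omega)$ is the minimum, over directions, of the length of the longest chord in that direction. It equals the width $\mathcal W(\Omega)$; see [1, Sec. III-A].

**Theorem 3.2.** *We have $\mu^*_{d-1}(\Omega)=\mathcal W(\Omega)$, and single uniform sets approach this value.*

*Proof.* Write $\mathcal W=\mathcal W(\Omega)$. A uniform set with the minimizing normal and density greater than $\mathcal W$ is stable by Corollary 2.3.

For the lower bound, first let $\nu=\sum\rho_i\delta_{E_i}$ have mass $\mathcal W$. The body $\Omega$ contains a segment $J_i$ of length $\mathcal W$ normal to $E_i$. By convexity it contains $\sum(\rho_i/\mathcal W)J_i$, which is a translate of $Z_\nu$. By weak approximation, $Z_\nu$ has a translate in $\Omega$ for every $\nu$ of mass $\mathcal W$. Shrinking towards an interior point, $Z_\nu$ has a translate in $\Omega^\circ$ whenever $|\nu|<\mathcal W$. Lemma 2.1 and Theorem 2.2(a) now rule out a stable $P$ with $\mu^-(P)<\mathcal W$. ∎

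### B. Optimality in higher codimension

**Theorem 3.3.** *For every $\kappa$ we have $\mu^*_\kappa(\Omega)\ge\tau_\kappa(\Omega)$. If $2\kappa<d$, and in particular for lines in $\mathbb R^d$ with $d\ge3$, then*

$$\mu^*_\kappa(\Omega)=\tau_\kappa(\Omega),$$

*and finite unions of uniform sets approach this value.*

*Proof.* The lower bound follows from Lemma 2.1 and Theorem 2.4. The upper bound follows from Theorem 2.5, since weak convergence on $\mathbb G$ implies convergence of the masses. ∎

**Theorem 3.4.** *If $\kappa\le d-2$, some finite union of uniform sets with only two directions is stable for $\Omega$ and has density strictly less than $\sigma_\kappa(\Omega)$.*

The proof is in Appendix F. For isotropic fields the saving can be computed exactly.

**Example 3.1 (Balls).** We claim that

$$\tau_\kappa(B_\rho)=\frac{v_d}{v_\kappa}\rho^{c},\qquad\text{whereas}\qquad\sigma_\kappa(B_\rho)=v_c\rho^c.$$

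By scaling, take $\rho=1$. The choice $S=B_1$ in (3) gives $\tau_\kappa\ge v_d/v_\kappa$.

For the converse, draw $E$ from the invariant probability measure on $\mathbb G$. Given $E$, draw $\xi$ uniformly from $B_1\cap E$ and, independently, $u$ uniformly from the unit sphere of $E^\perp$. Put

$$\omega=\xi+\big(\|\xi\|^{2\kappa/d}-\|\xi\|^2\big)^{1/2}u.$$

The law of $\omega$ is rotation invariant, and $\|\omega\|^d=\|\xi\|^\kappa$ is uniform on $[0,1]$. So $\omega$ is uniform on $B_1$. For compact $S\subset B_1$,

$$\frac{|S|}{v_d}=\Pr(\omega\in S)\le\Pr(\xi\in\pi_ES)=\frac{\mathbb E\,|\pi_ES|}{v_\kappa}.$$

Thus the invariant measure of mass $v_d/v_\kappa$ is admissible, which proves the claim.

For lines in $\mathbb R^3$ the optimal path densities compare as follows.

| Class of lines | Optimal path density |
|---|---|
| Parallel, lattice cross-section [1] | $2\sqrt3\,\rho^2\approx3.46\rho^2$ |
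| Parallel, arbitrary cross-section [2] | $\pi\rho^2\approx3.14\rho^2$ |
| All lines (Theorem 3.3) | $\frac{2\pi}3\rho^2\approx2.09\rho^2$ |

For lines in $\mathbb R^d$, the ratio of the true optimum to the parallel optimum is $v_d/(2v_{d-1})\sim\sqrt{\pi/(2d)}$. The gain over parallel lines is therefore unbounded as $d$ grows.

## IV. Reconstruction schemes

The configurations of Theorem 2.5 are periodic, so reconstruction reduces to inverting one finite matrix. The following lemma is the usual argument for unions of lattice cosets (compare [17]). It is also the last step in the proof of Theorem 2.5.

**Lemma 4.1.** *Let $I\subset\mathbb Z^d$ be finite, with $L\Omega\subset I+[0,1)^d$. Let $P$ be an $L\mathbb Z^d$-periodic flat set. If no nonzero polynomial $\sum_{a\in I}q_a\mathbf e(\langle a,x\rangle)$ vanishes on $L^{-1}\bigcup P$, then $P$ is stable for $\Omega$.*

*Proof.* By hypothesis there is $X\subset L^{-1}\bigcup P$ with $\#X=\#I$ for which the matrix $\mathsf M=(\mathbf e(\langle a,x\rangle))_{x\in X,a\in I}$ is invertible. The points of $X$ are distinct modulo $\mathbb Z^d$. The set $\Lambda=L(X+\mathbb Z^d)$ is uniformly discrete and lies on $P$.

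Let $f\in\mathcal B_\Omega$, and let $G$ be the Fourier transform of $g=f(L\,\cdot)$. By Poisson summation, for $x\in X$,

$$\sum_{n\in\mathbb Z^d}g(x+n)\,\mathbf e(-\langle\xi,x+n\rangle)=\sum_{a\in I}\mathbf e(\langle a,x\rangle)\,G(\xi+a)\quad\text{in }L^2([0,1)^d).\tag{4}$$

Parseval's identity gives $\sum_{\lambda\in\Lambda}|f(\lambda)|^2\ge\|\mathsf M^{-1}\|^{-2}\|g\|_2^2$. ∎

To reconstruct the field, compute the left side of (4) from the samples and apply $\mathsf M^{-1}$. The same matrix serves for every $\xi$.

## V. Conclusion and future work

The minimal path density of straight trajectories is now determined in every dimension. The table summarizes the results for all flats.

| Dimension of the flats | Minimal density | Are parallel flats optimal? |
|---|---|---|
| $\kappa<d/2$ | $\tau_\kappa(\Omega)$ | Never |
| $d/2\le\kappa\le d-2$ | In $[\tau_\kappa(\Omega),\sigma_\kappa(\Omega))$ | Never |
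| $\kappa=d-1$ | $\mathcal W(\Omega)$ | Always |

The exact value in the middle row remains open; its first case is planes in $\mathbb R^4$. There generic flats intersect, and (3) does not account for the resulting redundancy. We also have no bound on $\|\mathsf M^{-1}\|$ as the density approaches $\tau_\kappa$. Such a bound would show how much of the saving survives at a given noise level.

## Appendix

### A. Proof of Lemma 2.1

For a Radon measure $m$ on $\mathbb A$, define a measure $Vm$ on $\mathbb R^d\times\mathbb G$ by

$$\int\phi\,dVm=\int_{\mathbb A}\int_p\phi(x,E_p)\,dx\,dm(p).$$

Then $Vm_\nu=dx\otimes\nu$. Fix a continuous, compactly supported $\chi$ with $\int_{\mathbb R^\kappa}\chi(\|t\|)\,dt=1$. For $\psi\in C_c(\mathbb A)$, the function $\phi(x,E)=\psi(x+E)\chi(\|\pi_Ex\|)$ is continuous with compact support, and $\int\phi\,dVm=\int\psi\,dm$. Hence $Vm_k\to dx\otimes\nu$ implies $m_k\to m_\nu$.

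Let $O$ be the open unit ball and $V_n=Vm_P^{x_n,a_n}$. The mass of $V_n$ on $O\times\mathbb G$ is at most $a_n^{-d}\mathcal V^P(a_n,x_n)$. So a subsequence converges vaguely on $O\times\mathbb G$ to a measure $V_\infty$ of mass at most $Mv_d$.

Let $g$ range over a countable, dense, $\mathbb Q$-linear space of real continuous functions on $\mathbb G$ that contains $1$. Define the signed measure $\lambda_g(D)=\int_{D\times\mathbb G}g\,dV_\infty$, and let $b_g$ be the density of its absolutely continuous part. By Lebesgue's differentiation theorem, almost every $y\in O$ satisfies

$$r^{-d}\,\big|\lambda_g-b_g(y)\,dx\big|(B_r(y))\to0\quad\text{as }r\to0,\text{ for all }g.\tag{5}$$

Since $\int_Ob_1\le Mv_d$, we can choose such a $y$ with $b_1(y)\le M$. The functional $g\mapsto b_g(y)$ is linear and positive, so it is given by a measure $\nu$ of mass $b_1(y)$.

For a measure $V'$ on $\mathbb R^d\times\mathbb G$, let $T_rV'$ be $r^{-d}$ times its image under $(x,E)\mapsto((x-y)/r,E)$. By (5), $T_rV_\infty\to dx\otimes\nu$ vaguely as $r\to0$. Take $r_k\to0$ with $r_k<1-\|y\|$. For fixed $k$ and $n\to\infty$,

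$$Vm_P^{x_n+a_ny,\ r_ka_n}=T_{r_k}V_n\to T_{r_k}V_\infty$$

vaguely over the open ball of radius $(1-\|y\|)/r_k$. These balls exhaust $\mathbb R^d$, and vague convergence is determined by countably many test functions. A diagonal choice gives the integers $N_k$. We enlarge them so that $r_ka_n\ge k$ for $n\ge N_k$. ∎

### B. Proof of Theorem 2.2(a)

Suppose $s+Z_\nu+B_{3\epsilon}\subset\Omega$ and $m_n=m_P^{x_n,R_n}\to m_\nu$. Write a hyperplane as $\{y:\langle y,\theta\rangle=t\}$ with $\|\theta\|=1$. The compact set $\mathbb A_1=\{|t|\le1\}$ has $m_\nu$-null boundary, so the restrictions of $m_n$ to it converge weakly. Define

$$G_n(y)=\prod2\sin\Big(\frac\pi2(\langle y,\theta\rangle-t)\Big),$$

where the product runs over the hyperplanes of $(P-x_n)/R_n$ in $\mathbb A_1$.

The spectrum of $x\mapsto G_n((x-x_n)/R_n)$ lies in the convex set with support function $\frac14\int_{\mathbb A_1}|\langle\cdot,\theta\rangle|\,dm_n$. These functions converge to $h_{Z_\nu}$ uniformly on the unit sphere. So the spectrum lies in $Z_\nu+B_\epsilon$ for large $n$.

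Let $\ell(t)=\log|2\sin(\pi t/2)|$. It is even, has period $2$ and has mean zero. Put

$$U_n(y)=R_n^{-1}\log|G_n(y)|=\int_{\mathbb A_1}\ell(\langle y,\theta\rangle-t)\,dm_n.$$

We need three facts.

1. There is $C_0$ with $U_n\le C_0$ on $\mathbb R^d$ for all $n$, because $\ell\le\log2$.
2. For each $T$, $\limsup_n\sup_{B_T}U_n\le0$. Indeed, replace $\ell$ by its continuous majorant $\ell_j=\max(\ell,-j)$. The integrals then converge, uniformly on $B_T$, to $|\nu|\int_{-1}^1\ell_j$, and this tends to $0$ as $j\to\infty$.
3. For each $r>0$, the mean of $U_n$ over $B_r$ tends to $0$. Indeed, the mean of $\ell(\langle y,\theta\rangle-t)$ over $y\in B_r$ is a continuous function of $t$ alone, with period $2$ and mean zero.

Let $\varphi$ have a smooth nonnegative Fourier transform of integral one, supported in $B_\epsilon$. Then $\varphi(0)=1$, and there is $b>0$ with $|\varphi|\le e^{-4b}$ outside $B_1$. Choose $T$ and $r$ so that $|\varphi|\le e^{-4b-C_0}$ outside $B_T$ and $|\varphi|\ge e^{-b}$ on $B_r$. With $y=(x-x_n)/R_n$, set

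$$f_n(x)=\mathbf e(\langle s,x\rangle)\,G_n(y)\,\varphi(y)^{\lceil R_n\rceil+1}.$$

For large $n$ the last factor has spectrum in $B_{2\epsilon}$, so $f_n\in\mathcal B_\Omega$.

The field $f_n$ vanishes at all points of $P$ with $\|y\|\le1$. For $\|y\|>1$ and large $n$, facts 1 and 2 give $|f_n(x)|\le e^{-3bR_n}|\varphi(y)|$. Hence every uniformly discrete $\Lambda$ on $P$ satisfies

$$\sum_{\lambda\in\Lambda}|f_n(\lambda)|^2=O\big(R_n^de^{-6bR_n}\big).$$

By fact 3, $|\Omega|\,\|f_n\|_2^2\ge\|f_n\|_\infty^2\ge e^{-4bR_n}$ for large $n$. So $P$ is not stable. ∎

### C. Proof of Theorem 2.2(b)

By separation, each ball of radius $\delta$ meets a bounded number of hyperplanes. Thus $\mathcal V^P(a,x)\le Ca^d$ for $a\ge1$, and $\mathcal D(P)$ is weakly compact. Since $Z_\nu$ depends continuously on $\nu$, there is $\epsilon>0$ such that no $Z_\nu$ with $\nu\in\mathcal D(P)$ has a translate in $K=\Omega+B_\epsilon$. We claim that

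$$\|f\|_\infty\le C_1\sup_{\bigcup P}|f|\qquad(f\in\mathcal B_K^\infty).\tag{6}$$

*Step 1: a weak limit.* If (6) fails, there are $f_j\in\mathcal B_K^\infty$ and points $x_j'$ with $\|f_j\|_\infty=1$, $|f_j(x_j')|\ge1/2$ and $\sup_{\bigcup P}|f_j|\to0$. Along a subsequence, $f_j(x_j'+\cdot)$ converges locally uniformly to some $f\in\mathcal B^\infty_K$, and the counting measures of $P-x_j'$ converge vaguely.

Separation prevents two hyperplanes from merging, so the limit is the counting measure of a flat set $P'$. We have $|f|\le1$, $|f(0)|\ge1/2$, and $f=0$ on $P'$. Each $m_{P'}^{x,R}$ is the limit of $m_P^{x_j'+x,R}$. Therefore $\mathcal D(P')\subset\mathcal D(P)$ and $\mathcal V^{P'}(a,0)\le Ca^d$ for $a\ge1$.

*Step 2: windows on which $f$ is not too small.* Choose $b>0$ with $|f(\mathsf ib\theta)|\ge1/4$ for all real unit vectors $\theta$. By (2) and the Poisson inequality in the upper half-plane,

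$$-\log4\le Cb+\frac1\pi\int_{\mathbb R}\frac{b\log|f(t\theta)|}{b^2+t^2}\,dt.$$

Since $\log|f|\le0$, integration over $\theta$ gives $\int\big|\log|f(x)|\big|(1+\|x\|)^{-d-1}dx<\infty$. Dominated convergence yields Ronkin's estimate

$$\int_{B_n}\big|\log|f|\big|=o(n^{d+1}).$$

Apply Lemma 2.1 to $P'$ and the balls $B_n$. For fixed $k$, the mean of $\big|\log|f|\big|$ over $B_{r_kn}(ny)$ is $o(n)$. Taking $n_k$ large, we obtain windows $(x_k,R_k)$ that realize some $\nu\in\mathcal D(P')$ and on which this mean is at most $R_k$.

The functions $u_k(z)=R_k^{-1}\log|f(x_k+R_kz)|$ are plurisubharmonic on $\mathbb C^d$. They satisfy $u_k(z)\le2\pi h_K(-\operatorname{Im}z)$ and $\sup_{B_1}u_k\ge-1$. A sequence of subharmonic functions that is locally uniformly bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ [18, Thm. 4.1.9]. Let $u$ be such a limit.

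*Step 3: removing the hyperplanes.* An entire function that vanishes on finitely many distinct real hyperplanes is divisible by the product of their affine equations. Hence, for every $T$,

$$u_k(z)-\int_{|t|\le T}\log|\langle z,\theta\rangle-t|\,dm_{P'}^{x_k,R_k}$$

is plurisubharmonic in the sense of distributions. The integrand depends continuously on $(\theta,t)$ as an element of $L^1_{\rm loc}(\mathbb C^d)$. Letting $k\to\infty$ and adding a constant, we find that the same holds for

$$u(z)-\int_{\mathbb G}\int_0^T\log\big|1-\langle z,\theta_E\rangle^2/t^2\big|\,dt\,d\nu(E).$$

As $T\to\infty$, $\int_0^T\log|1-\zeta^2/t^2|\,dt\to\pi|\operatorname{Im}\zeta|$ locally uniformly in $\zeta\in\mathbb C$. So $u(z)-2\pi h_{Z_\nu}(\operatorname{Im}z)$ is plurisubharmonic as a distribution. Mollifying it gives a smooth plurisubharmonic $w$ with

$$M(y):=\sup_{x\in\mathbb R^d}w(x+\mathsf iy)\le2\pi\big(h_K(-y)-h_{Z_\nu}(y)\big)+C.$$

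By the three lines theorem the finite function $M$ is convex. It therefore has an affine minorant $-2\pi\langle s,y\rangle-C'$. Homogeneity and the symmetry of $Z_\nu$ give $h_{Z_\nu}(y)+\langle s,y\rangle\le h_K(y)$ for all $y$. Thus $s+Z_\nu\subset K$, a contradiction. This proves (6).

*Step 4: discretization.* Let $\Lambda$ be a maximal $\eta$-separated subset of $\bigcup P$. For small $\eta$, (2) and (6) give $\|f\|_\infty\le2C_1\sup_\Lambda|f|$ on $\mathcal B_K^\infty$. Take a Schwartz function $\varphi$ with spectrum in $B_\epsilon$ and $\varphi(0)=1$. For $f\in\mathcal B_\Omega$, apply the last inequality to $f\,\varphi(\cdot-x)$:

$$|f(x)|^2\le4C_1^2\sum_{\lambda\in\Lambda}|f(\lambda)|^2|\varphi(\lambda-x)|^2.$$

Integration in $x$ proves stability. ∎

### D. Proof of Theorem 2.4

Let $\Lambda$ and $A$ be as in Definition 2.1, and let the windows $(x_n,R_n)$ realize $\nu$. Fix a compact $S\subset\Omega$ with $|S|>0$, and numbers $\delta,\eta>0$. Put $S_\eta=S+B_{\sqrt d\,\eta}$.

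Let $k_x\in\mathcal B_S$ have Fourier transform $\mathbf e(-\langle\omega,x\rangle)1_S(\omega)$. Then $f(x)=\langle f,k_x\rangle$ on $\mathcal B_S$, $\|k_x\|^2=|S|$ and $|k_x|\le|S|$. The family $(k_\lambda)_{\lambda\in\Lambda}$ is a frame of $\mathcal B_S$. Its frame operator $\mathsf S$ satisfies $\|\mathsf S^{-1}\|\le1/A$, the dual frame $(\mathsf S^{-1}k_\lambda)$ has upper bound $1/A$, and

$$k_x=\sum_{\lambda\in\Lambda}k_x(\lambda)\,\mathsf S^{-1}k_\lambda.$$

By (1) applied to $k_0$, there is $r_1$, independent of $x$, such that the terms with $\|\lambda-x\|>r_1$ have a sum of norm at most $\delta/2$. The number of other terms is bounded uniformly in $x$. So there is $\epsilon>0$ such that, for every $x$ and every subspace $H\subset\mathcal B_S$,

$$\operatorname{dist}(k_\lambda,H)\le\epsilon\ \text{ for all }\lambda\in\Lambda\cap B_{r_1}(x)\quad\Longrightarrow\quad\operatorname{dist}(k_x,\mathsf S^{-1}H)\le\delta.\tag{7}$$

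Next we approximate the kernels along one flat $p=y+E$. Identify $E$ isometrically with $\mathbb R^\kappa$. Let $Q_1,\dots,Q_J$ be the half-open grid cubes of side $\eta$ that meet $\pi_ES$, so that $J\eta^\kappa\le|\pi_ES_\eta|$. For $l\in\eta^{-1}\mathbb Z^\kappa$, let $b^p_{j,l}\in\mathcal B_S$ have Fourier transform

$$\mathbf e(-\langle\omega,y+l\rangle)\,1_{S\cap\pi_E^{-1}Q_j}(\omega).$$

For $t\in E$, expand $\mathbf e(-\langle\xi,t\rangle)$ on $Q_j$ in the orthogonal basis $\mathbf e(-\langle\xi,l\rangle)$. The coefficients have moduli $\prod_{i}|\operatorname{sinc}(\eta(t_i-l_i))|$, where $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$. The sum of their squares over $\|l-t\|>r_2$ is $O(1/(\eta r_2))$. The sections $S\cap(\xi+E^\perp)$ have uniformly bounded volume, and $J\eta^\kappa$ is bounded. So there is $r_2$, independent of $p$ and $t$, with

$$\operatorname{dist}\big(k_{y+t},\ \operatorname{span}\{b^p_{j,l}:j\le J,\ \|l-t\|\le r_2\}\big)\le\epsilon.\tag{8}$$

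Let $H_n$ be the span of all $b^p_{j,l}$ with $p\in P$ and $y+l\in B_{R_n-\sqrt d/\eta}(x_n)$. For each $p$ there are at most $\eta^\kappa|p\cap B_{R_n}(x_n)|$ such $l$. Therefore

$$\dim H_n\le R_n^d\int_{\mathbb A}|\pi_{E_p}S_\eta|\,|p\cap B_1|\,dm_P^{x_n,R_n}(p).$$

The integrand is bounded, upper semicontinuous and compactly supported. Hence

$$\limsup_nR_n^{-d}\dim H_n\le v_d\int|\pi_ES_\eta|\,d\nu(E).\tag{9}$$

Put $r_3=r_1+r_2+\sqrt d/\eta$. By (7) and (8), $\operatorname{dist}(k_x,\mathsf S^{-1}H_n)\le\delta$ for $x\in B_{R_n-r_3}(x_n)$. If $(g_i)$ is an orthonormal basis of $\mathsf S^{-1}H_n$, this says that $\sum_i|g_i(x)|^2\ge|S|-\delta^2$ on that ball. Integrating,

$$\dim H_n\ge(|S|-\delta^2)\,v_d(R_n-r_3)^d.$$

Compare this with (9), and let $\delta$ and $\eta$ tend to zero. Since $|\pi_ES_\eta|$ decreases to $|\pi_ES|$, we obtain (3). ∎

### E. Proof of Theorem 2.5

Stability and admissibility are unaffected by translating $\Omega$, so assume $0\in\Omega^\circ$. Fix $\epsilon>0$. A subspace is called *rational* if it is spanned by integer vectors.

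*Step 1: finitely many rational directions.* Choose $r>0$ with $\Omega+B_{3r}\subset(1+\epsilon)\Omega$. Let $\beta\ge0$ be smooth, supported in $B_r$, with integral one. Choose $0<\eta\le r$ so small that

$$\beta^*(x)=\sup_{\|v\|\le\eta}\beta(x+v)$$

has integral at most $1+\epsilon$. Take a grid of closed cubes of diameter $\eta$, and let $C_1,\dots,C_M$ be those that meet $\Omega+B_{2r}$. They lie in $(1+\epsilon)\Omega$.

The measure $(1+\epsilon)^c\nu$ is admissible for $(1+\epsilon)\Omega$. Thus every nonempty union $S$ of the cubes $C_j$ satisfies

$$|S|<(1+\epsilon)^{c+1}\int|\pi_ES|\,d\nu(E).$$

There are finitely many such $S$. For each of them $|\pi_ES|$ is continuous in $E$, because $S$ is a finite union of convex bodies. We can therefore find $\nu'=\sum_{i=1}^N\rho_i\delta_{E_i}$, as weakly close to $(1+\epsilon)^{c+1}\nu$ as we wish, with $\rho_i>0$ and distinct rational $E_i$, such that

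$$|S|\le\sum_i\rho_i|\pi_iS|\quad\text{for all these }S,\qquad\text{where }\pi_i=\pi_{E_i}.\tag{10}$$

We may also require $E_i+E_j\ne\mathbb R^d$ for all $i,j$. This is automatic if $2\kappa<d$. Under the other hypothesis, first rotate $\nu$ slightly so that the common hyperplane is rational, and then approximate inside that hyperplane. If $\nu$ has finite support, the number of directions need not increase.

*Step 2: a partition of unity.* We use the measure form of Hall's theorem. Let $X_1,\dots,X_M$ be sets of finite measure in a non-atomic measure space, and let $q_j\ge0$. If every union $\bigcup_{j\in J}X_j$ has measure at least $\sum_{j\in J}q_j$, then there are disjoint sets $Y_j\subset X_j$ of measure $q_j$. This is the max-flow min-cut theorem applied to the finitely many cells cut out by the $X_j$.

Apply it in the disjoint union of the spaces $(E_i,\rho_i\,d\xi)$, with $X_j=\bigsqcup_i\pi_iC_j$ and $q_j=|C_j|$. The hypothesis is (10). We get sets $Y_{ij}\subset\pi_iC_j$, disjoint for fixed $i$, with $\sum_i\rho_i|Y_{ij}|=|C_j|$. Define

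$$\phi_i=\beta*\sum_j\frac{\rho_i|Y_{ij}|}{|C_j|}1_{C_j}.$$

These functions are smooth, nonnegative and compactly supported, and $\sum_i\phi_i=1$ on $\Omega+B_r$.

For $\xi\in E_i$, let $b(\xi)$ and $b^*(\xi)$ be the integrals of $\beta$ and $\beta^*$ over $\xi+E_i^\perp$. If $\omega\in C_j$ and $\xi'\in Y_{ij}$, then $\|\pi_i\omega-\xi'\|\le\eta$, so $b(\xi-\pi_i\omega)\le b^*(\xi-\xi')$. Hence

$$\int_{\xi+E_i^\perp}\phi_i=\sum_j\frac{\rho_i|Y_{ij}|}{|C_j|}\int_{C_j}b(\xi-\pi_i\omega)\,d\omega\le\rho_i\sum_j\int_{Y_{ij}}b^*(\xi-\xi')\,d\xi'\le(1+\epsilon)\rho_i.\tag{11}$$

*Step 3: a finite set of frequencies.* Let $L\ge\sqrt d/r$ be large. From now on, implied constants may depend on the choices above but not on $L$. Put

$$I=\mathbb Z^d\cap L(\Omega+B_r),$$

so that $L\Omega\subset I+[0,1)^d$. An *$i$-fibre* is a nonempty set of the form $I\cap(\xi+E_i^\perp)$. It lies in a coset of the lattice $\Gamma_i=\mathbb Z^d\cap E_i^\perp$, which has rank $c$. Let $\gamma_i$ be the covolume of $\Gamma_i$.

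Comparing Riemann sums with (11), we find numbers

$$n_i=(1+\epsilon)\rho_iL^c/\gamma_i+O(L^{c-1})$$

such that $\sum_{a\in\Phi}\phi_i(a/L)\le n_i$ for every $i$-fibre $\Phi$. So $t_{ia}=\phi_i(a/L)$ satisfies the constraints

$$t_{ia}\ge0,\qquad\sum_it_{ia}=1\quad(a\in I),\qquad\sum_{a\in\Phi}t_{ia}\le n_i\quad(\Phi\text{ an }i\text{-fibre}).\tag{12}$$

*Step 4: assigning frequencies to directions.* For each pair $i\ne j$, the subspace $E_i+E_j$ is rational and proper. Choose a nonzero integer vector $u_{ij}$ orthogonal to it. Then choose $w_1,\dots,w_N\in\mathbb R^d$ with $\langle w_i-w_j,u_{ij}\rangle\ne0$ for all $i\neq j$.

Let $t$ maximize $\sum_{i,a}t_{ia}\langle w_i,a\rangle$ subject to (12). Linear programming duality gives multipliers $\psi_i(\Phi)$ for the fibre constraints. Define

$$g_i(a)=\langle w_i,a\rangle-\psi_i(\Phi_i(a)),\qquad g(a)=\max_ig_i(a),\qquad I_i=\{a\in I:g_i(a)=g(a)\},$$

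where $\Phi_i(a)$ is the $i$-fibre containing $a$. The sets $I_i$ cover $I$. By complementary slackness, $t_{ia}>0$ only if $a\in I_i$.

Fix an $i$-fibre $\Phi$. If $a\in\Phi$ lies in $I_i$ and in no other $I_j$, then $t_{ia}=1$. By (12) there are at most $n_i$ such points.

Every other point of $\Phi\cap I_i$ satisfies $g_i(a)=g_j(a)$ for some $j\ne i$. Moving $a$ within $I$ by a multiple of $u_{ij}$ changes neither its $i$-fibre nor its $j$-fibre. It therefore changes $g_i-g_j$ by the same multiple of the nonzero number $\langle w_i-w_j,u_{ij}\rangle$. So each coset of $\mathbb Zu_{ij}$ contains at most one point with $g_i=g_j$. Since $u_{ij}\in\Gamma_i$ and $\Phi$ has diameter $O(L)$, the fibre meets only $O(L^{c-1})$ such cosets.

Consequently there are integers $m_i$ with

$$\#(\Phi\cap I_i)\le m_i\ \text{ for every }i\text{-fibre }\Phi,\qquad m_i=(1+\epsilon)\rho_iL^c/\gamma_i+O(L^{c-1}).\tag{13}$$

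*Step 5: generic offsets give full rank.* Fix $\zeta\in\mathbb R^d$ with $1,\zeta_1,\dots,\zeta_d$ linearly independent over $\mathbb Q$. The numbers $\mathbf e(\langle a,\zeta\rangle)$, $a\in\mathbb Z^d$, are then distinct.

For $z=(z_1,\dots,z_N)\in(\mathbb C^d)^N$, define a matrix $\mathsf K(z)$ as follows. Its columns are indexed by $a\in I$. Its rows are indexed by triples $(i,\Phi,k)$, where $\Phi$ is an $i$-fibre and $0\le k<m_i$. Its entries are

$$1_\Phi(a)\,\mathbf e(\langle a,z_i+k\zeta\rangle).$$

Set $z_i=-\mathsf iRw_i/(2\pi)$ with $R>0$. Multiply row $(i,\Phi,k)$ by $e^{-R\psi_i(\Phi)}$ and column $a$ by $e^{-Rg(a)}$. This preserves the rank, and the entries become

$$1_\Phi(a)\,\mathbf e(k\langle a,\zeta\rangle)\,e^{R(g_i(a)-g(a))}\ \longrightarrow\ 1_{\Phi\cap I_i}(a)\,\mathbf e(k\langle a,\zeta\rangle)\qquad(R\to\infty).$$

The limit matrix is injective. Indeed, by (13) the rows with given $(i,\Phi)$ form a Vandermonde system, which forces any null vector to vanish on $\Phi\cap I_i$. These sets cover $I$.

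So $\mathsf K(z)$ is injective for large $R$, and one of its minors of order $\#I$ is a nonzero entire function of $z$. Such a function is nonzero at almost every real point. Fix a real $z$ for which $\mathsf K(z)$ is injective.

*Step 6: the flat set.* Let

$$P=\{L(z_i+k\zeta+n)+E_i:\ 1\le i\le N,\ 0\le k<m_i,\ n\in\mathbb Z^d\}.$$

A polynomial $\sum_{a\in I}q_a\mathbf e(\langle a,\cdot\rangle)$ vanishes on $x+E_i$ exactly when $\sum_{a\in\Phi}q_a\mathbf e(\langle a,x\rangle)=0$ for every $i$-fibre $\Phi$. This is because different fibres give different frequencies on $E_i$. If the polynomial vanishes on $L^{-1}\bigcup P$, then $\mathsf K(z)q=0$, and so $q=0$. By Lemma 4.1, $P$ is stable for $\Omega$.

The projection of $\mathbb Z^d$ onto $E_i^\perp$ is the dual lattice of $\Gamma_i$, which has covolume $1/\gamma_i$. So each pair $(i,k)$ contributes a uniform set of density $\gamma_i/L^c$. No two of these sets share a flat, since $\langle u,k\zeta\rangle\notin\mathbb Z$ for $k\ne0$ and $0\ne u\in\Gamma_i$. By (13), the direction measure of $P$ is

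$$\sum_im_i\gamma_iL^{-c}\,\delta_{E_i}\ \longrightarrow\ (1+\epsilon)\nu'\qquad(L\to\infty).$$

The limit is as close as we wish to $(1+\epsilon)^{c+2}\nu$. Letting $\epsilon\to0$ completes the proof. ∎

### F. Proof of Theorem 3.4

Let $E$ attain $\sigma=\sigma_\kappa(\Omega)$. For $\xi\in E$ and $0\le\delta<\sigma$, put

$$\Omega_\xi=\{u\in E^\perp:\xi+u\in\Omega\},\qquad D_\delta=\{\xi:|\Omega_\xi|\ge\sigma-\delta\}.$$

We remove a little mass from each of the largest sections, along a slanted tube, and assign it to a second direction.

*Step 1: the tube.* Let $\xi_0,\xi_1\in D_0$ and $0<t<1$. The section at $(1-t)\xi_0+t\xi_1$ contains $(1-t)\Omega_{\xi_0}+t\Omega_{\xi_1}$ and has volume at most $\sigma$. By the Brunn–Minkowski inequality and its equality case, the inclusion is an equality and $\Omega_{\xi_0}$, $\Omega_{\xi_1}$ are translates of each other. So $D_0$ is convex, and the centroid of $\Omega_\xi$ is an affine function on $D_0$.

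Extend this function to an affine map $\alpha:E\to E^\perp$. After a small perturbation, if necessary, its linear part $\mathsf T$ is nonzero and there is still $r>0$ with

$$\alpha(\xi)+B'_{2r}\subset\Omega_\xi\qquad(\xi\in D_0).$$

Here $B'_r=B_r\cap E^\perp$. We claim that, for small $\delta>0$,

$$\alpha(\xi)+B'_r\subset\Omega_\xi\qquad(\xi\in D_\delta).\tag{14}$$

Otherwise the inclusion fails at points $\xi_n\in D_{1/n}$. Along a subsequence, $\xi_n\to\xi$ and the sections $\Omega_{\xi_n}$ converge in the Hausdorff metric to a convex subset of $\Omega_\xi$ of volume $\sigma$. Then $\xi\in D_0$ and the limit is $\Omega_\xi$ itself. It contains $\alpha(\xi)+B'_{2r}$, so by convexity $\Omega_{\xi_n}\supset\alpha(\xi_n)+B'_r$ for large $n$. This is a contradiction.

Fix $0<\delta<|B'_r|$ for which (14) holds. For $\xi\in E$ and $u\in E^\perp$, define

$$\phi(\xi+u)=\frac{\delta}{|B'_r|}\,1_{D_\delta}(\xi)\,1_{B'_r}(u-\alpha(\xi)).$$

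Then $1_\Omega-\phi\ge0$, and its integral over each $\xi+E^\perp$ is at most $\sigma-\delta$. So every compact $S\subset\Omega$ satisfies

$$\int_S(1-\phi)\le(\sigma-\delta)|\pi_ES|.\tag{15}$$

*Step 2: the second direction.* Choose a unit vector $e\in E$ with $\mathsf Te\ne0$, and set

$$E'=(E\cap e^\perp)\oplus\mathbb R(e+\mathsf Te),\qquad J=\|e+\mathsf Te\|>1.$$

For $v\in E^\perp$, consider the affine map $\xi\mapsto\pi_{E'}(\xi+\alpha(\xi)+v)$ from $E$ to $E'$. In orthonormal bases that extend a common basis of $E\cap e^\perp$, its linear part is triangular with diagonal $(1,\dots,1,J)$. Hence the set $\{\xi:\xi+\alpha(\xi)+v\in S\}$ has measure at most $|\pi_{E'}S|/J$. Averaging over $v\in B'_r$ gives

$$\int_S\phi\le\frac\delta J\,|\pi_{E'}S|.\tag{16}$$

By (15) and (16), the measure $(\sigma-\delta)\delta_E+(\delta/J)\delta_{E'}$ is admissible for $\Omega$. Its mass is less than $\sigma$. The subspace $E+E'$ has dimension $\kappa+1\le d-1$, so Theorem 2.5 applies and gives the required flat set. ∎
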